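\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Stab}{Stab}

\title{Quasi-trees that detect all WPD elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given any action of a group $G$ on a hyperbolic space, we construct a Cayley graph of $G$ which is a quasi-tree, on which $G$ acts non-uniformly acylindrically, and whose loxodromic elements are exactly the WPD elements of the given action. In particular, Zbinden's universal WPD action of a group acting geometrically on a weakly Morse-dichotomous space can be replaced by a cobounded action on a quasi-tree. We also show that not every group has a universal WPD action: the Hawaiian earring group has none, although each of its countable subgroups has one.
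\end{abstract}

\maketitle

\section*{Introduction}

An element of a group is a \emph{generalized loxodromic} if it is WPD for some action on a hyperbolic space. Osin \cite{Osi} asked whether every finitely generated group has a single acylindrical action in which all of these elements are loxodromic, and Abbott \cite{Abb} showed that the answer is no. One can ask instead for a \emph{universal WPD action}, that is, an action on a hyperbolic space in which all generalized loxodromics are WPD.

Petyt--Spriano--Zalloum \cite{PSZ} constructed such actions for CAT(0) groups. Zbinden \cite[Theorem 1]{Zbi} proved that if a finitely generated group acts geometrically on a weakly Morse-dichotomous space, then its action on the associated contraction space is non-uniformly acylindrical and universally WPD. A related space was built by Petyt--Zalloum \cite{PZ}, and Dru\c{t}u--Spriano--Zbinden \cite{DSZ} extended the contraction space to path systems. We show that the hyperbolic space in Zbinden's theorem can be taken to be a quasi-tree.

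\begin{thmintro}\label{thm:md}
Let $G$ be a finitely generated group acting geometrically on a weakly Morse-dichotomous space. There is a generating set $S$ of $G$ such that $\Cay(G,S)$ is a quasi-tree and the action of $G$ on $\Cay(G,S)$ is non-uniformly acylindrical and universally WPD.
\end{thmintro}

The set $S$ is infinite in general. One cannot ask for a tree, since there are infinite hyperbolic groups with property (T).

Theorem \ref{thm:md} follows by applying the next theorem to the contraction space. Here the group need not be countable, and the action need not be proper, cobounded or non-uniformly acylindrical.

\begin{thmintro}\label{thm:main}
Let $G$ be a group acting on a hyperbolic space $Y$. There is a generating set $S$ of $G$ such that the following hold.
\begin{enumerate}
\item The graph $\Cay(G,S)$ is a quasi-tree, with constants independent of $G$ and $Y$.
\item The action of $G$ on $\Cay(G,S)$ is non-uniformly acylindrical.
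\item An element is loxodromic on $\Cay(G,S)$ if and only if it is WPD on $Y$.
\end{enumerate}
\end{thmintro}

For example, every subgroup of a hyperbolic group has a Cayley graph which is a quasi-tree and on which all of its infinite order elements are loxodromic. Theorem \ref{thm:main} also gives a necessary and sufficient condition for the conclusion of Theorem \ref{thm:md}.

\begin{corintro}\label{cor:equiv}
A group admits a universal WPD action if and only if it admits a cobounded, non-uniformly acylindrical, universal WPD action on a quasi-tree.
\end{corintro}

This leaves the question of whether every group has a universal WPD action. We show that the answer is no.

\begin{thmintro}\label{thm:earring}
The fundamental group $\HH$ of the Hawaiian earring admits no universal WPD action. More precisely, let $a_1,a_2,\ldots\in\HH$ be the loops around the circles. Each $a_n$ is a generalized loxodromic, but in any action of $\HH$ on a hyperbolic space only finitely many $a_n$ are WPD.
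\end{thmintro}

Every non-trivial element of $\HH$ is loxodromic on a tree with trivial edge stabilizers. For countable groups, actions of this kind can always be combined.

\begin{thmintro}\label{thm:splittings}
Let $G$ be a countable group and let $\mc L$ be the set of elements that are loxodromic on some simplicial $G$--tree with finite edge stabilizers. Then $G$ has a cobounded, non-uniformly acylindrical action on a quasi-tree in which all elements of $\mc L$ are WPD. In particular, every countable subgroup of $\HH$ admits a universal WPD action.
\end{thmintro}

We do not settle whether every finitely generated, or every countable, group admits a universal WPD action.

\subsection*{Construction of the quasi-tree}
We sort the axes of all WPD elements into countably many levels, and join two points of $Y$ by an edge if some geodesic between them follows no axis of level $n$ for longer than $400n$. The main step is Proposition \ref{prop:visible}: from any point of a geodesic, one can reach any path with the same endpoints by a single edge. This gives Manning's bottleneck property directly. The difficulty is that overlaps between axes of different levels are not uniformly bounded. We avoid comparing different levels by passing to smaller and smaller subpaths, while keeping a sum with one term for each level below $1$.

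\subsection*{On earlier work}
The projection complexes of Bestvina--Bromberg--Fujiwara \cite{BBF} turn finitely many WPD elements of an action into loxodromic elements of an action on a quasi-tree. Such actions can be made acylindrical \cite{Bal,BBFS}, and Balasubramanya \cite{Bal} obtained them on Cayley graphs. The restriction to finitely many elements is pointed out in the introduction of \cite{PZ}. The spaces of \cite{PZ,Zbi} remove it, but are not quasi-trees in general.

Those spaces also detect all strongly contracting geodesics and, for Morse-dichotomous groups, all stable subgroups. Theorem \ref{thm:main} does not replace these results, since a quasi-tree cannot recognize a one-ended stable subgroup.

Coning off the geodesics that contain no distinguished subsegment is the idea behind the contraction space \cite{Zbi}. The descent in Proposition \ref{prop:visible} is modelled on Schmidt's game \cite{Sch} and the potential game of \cite{FSU}. Bogopolski--Corson \cite{BC} proved that $\HH$ has no universal \emph{acylindrical} action, and Theorem \ref{thm:earring} strengthens their result. Its proof uses nested infinite words, a method going back to Higman \cite{Hig} and Dudley \cite{Dud}.

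\subsection*{Outline}
Section \ref{sec:prelim} collects facts about axes. In Section \ref{sec:construction} we define the coned-off graph and show that it is a quasi-tree. In Section \ref{sec:action} we study the action on it and prove Theorems \ref{thm:md} and \ref{thm:main}. In Section \ref{sec:existence} we prove Theorems \ref{thm:earring} and \ref{thm:splittings}.

\section{Preliminaries}\label{sec:prelim}

Hyperbolic spaces are geodesic and actions are by isometries. We write $[x,y]$ for a geodesic from $x$ to $y$, and $(x|y)_m=\frac12(d(m,x)+d(m,y)-d(x,y))$ for the Gromov product. The set $N_r(A)$ consists of the points at distance at most $r$ from some point of $A$. The empty set has diameter $0$.

\subsection{Actions on hyperbolic spaces}

\begin{defn}
Let $G$ act on a hyperbolic space $Y$. For $x,y\in Y$ and $R>0$, put
\[
G_R(x,y)=\{h\in G\mid d(x,hx)\le R,\ d(y,hy)\le R\}.
\]
An element $g$ is \emph{WPD} if it is loxodromic and, for some (equivalently every) $x\in Y$ and every $R$, there is $N$ such that $G_R(x,g^Nx)$ is finite. The action is \emph{non-uniformly acylindrical} if for every $R$ there is $D$ such that $G_R(x,y)$ is finite whenever $d(x,y)\ge D$.
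\end{defn}

Both notions are preserved by equivariant quasi-isometries. In a non-uniformly acylindrical action, every loxodromic element is WPD.

A geodesic space is \emph{weakly Morse-dichotomous} if all of its Morse geodesics are strongly contracting. We use this notion only through \cite[Theorem 1]{Zbi}, as stated in the introduction.

A \emph{quasi-tree} is a geodesic space quasi-isometric to a tree.

\begin{lemma}[Bottleneck criterion, {\cite[Theorem 4.6]{Man}}]\label{lem:manning}
Let $T$ be a connected graph and let $\Delta\ge0$. Suppose that any two vertices $x,y$ have a midpoint which is within $\Delta$ of every path from $x$ to $y$. Then $T$ is a quasi-tree, with constants depending only on $\Delta$.
\end{lemma}

\subsection{Axes}

Let $G$ act on a $\delta$--hyperbolic space $Y$, where $\delta>0$. Any two distinct points of $\partial Y$ are joined by a $(1,20\delta)$--quasi-geodesic, see \cite[Remark 2.16]{KB}. The \emph{axis} of a loxodromic element is the union of all such quasi-geodesics between its two fixed points. It depends only on this pair of points, and translates of axes are axes.

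By the Morse lemma, axes are uniformly quasiconvex and uniformly roughly isometric to $\R$. We can therefore rescale $Y$ so that the following hold, and we always do so.
\begin{itemize}
\item Triangles are $1$--thin: the points of $[m,x]$ and $[m,y]$ at distance $t\le(x|y)_m$ from $m$ are at most $1$ apart.
\item Every geodesic between two points of an axis $A$ lies in $N_1(A)$.
\item Every axis $A$ has a \emph{coordinate}, that is, a map $s\colon A\to\R$ with $1$--dense image such that $|s(p)-s(q)|$ differs from $d(p,q)$ by at most $1$ for all $p,q\in A$.
\end{itemize}
In particular, each side of a geodesic quadrangle lies within $2$ of the other three, and $d(m,[x,y])\le(x|y)_m+1$. If $p,w,q\in A$ and $s(p)\le s(w)\le s(q)$, then $(p|q)_w\le3/2$ and hence
\begin{equation}\label{eq:between}
d(w,[p,q])\le 5/2 .
\end{equation}

\begin{lemma}\label{lem:convex}
Let $A$ be an axis, let $r\ge1$ and let $x,y\in N_r(A)$. Then $[x,y]\subset N_{r+2}(A)$. Every point of $[x,y]$ at distance more than $r+2$ from both $x$ and $y$ lies in $N_3(A)$.
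\end{lemma}

\begin{proof}
Choose $x',y'\in A$ within $r$ of $x,y$. Every point of $[x,y]$ is within $2$ of $[x,x']\cup[x',y']\cup[y',y]$. A point within $2$ of the first or last of these sides is within $r+2$ of $x$ or $y$.
\end{proof}

Given an axis $A$ with coordinate $s$, choose for each $x\in Y$ a point $x'\in A$ with $d(x,x')\le d(x,A)+1$, and put $F_A(x)=s(x')$.

\begin{lemma}\label{lem:projection}
Let $A$ be an axis and let $\gamma$ be a geodesic between $x$ and $y$.
\begin{enumerate}
\item If $p\in A$ and $F_A(x)+10\le s(p)\le F_A(y)-10$, then $p$ is within $5$ of a point of $\gamma\cap N_3(A)$.
\item We have $|F_A(x)-F_A(y)|\le\diam(\gamma\cap N_3(A))+35$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By \eqref{eq:between} there is $w\in[x',y']$ with $d(w,p)\le5/2$. It lies in $N_1(A)$ and is more than $6$ away from $x'$ and $y'$. Choose $w'\in[x',x]\cup\gamma\cup[y,y']$ with $d(w,w')\le2$, so that $w'\in N_3(A)$. If $w'\in[x',x]$, then $d(w',x')\le d(w',A)+1\le4$, which contradicts $d(w,x')>6$. Likewise $w'\notin[y,y']$, so $w'\in\gamma$.

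(2): We may assume that $F_A(y)-F_A(x)>35$. Apply (1) to points $p,q\in A$ with $s(p)-F_A(x)\in[10,12]$ and $F_A(y)-s(q)\in[10,12]$.
\end{proof}

We use the WPD condition through the following standard result, see \cite[Proposition 6]{BF} and \cite[Lemma 6.5 and the proof of Theorem 6.8]{DGO}.

\begin{lemma}\label{lem:wpd}
Let $A$ be the axis of a WPD element $g$. Then $\langle g\rangle$ has finite index in $\Stab(A)$. For every $r$ there is a constant $B_A(r)$ such that $\diam(N_r(A)\cap N_r(hA))\le B_A(r)$ for all $h\in G$ with $hA\ne A$.
\end{lemma}

\section{Construction of the quasi-tree}\label{sec:construction}

\textbf{Notation:} In this section and the next, $G$ is a group acting on a hyperbolic space $(Y,d)$, rescaled as above.

\subsection{Construction}

\begin{defn}[Levels]\label{def:level}
For $n\ge1$, let $\mc A_n$ be the set of axes $A$ of WPD elements such that
\begin{enumerate}
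\item $\diam(N_{12}(A)\cap N_{12}(hA))\le n$ for all $h\in G$ with $hA\ne A$,
\item there are $t\in\Stab(A)$ and a coordinate $s$ with $20\le s(tp)-s(p)\le n$ for all $p\in A$.
\end{enumerate}
\end{defn}

Each $\mc A_n$ is $G$--invariant. The axis of a WPD element $g$ lies in $\mc A_n$ for all large $n$: condition (1) follows from Lemma \ref{lem:wpd}, and for (2) we take $t$ to be a large power of $g^{\pm1}$. A level may contain infinitely many orbits of axes, but overlaps within a level are still bounded.

\begin{lemma}\label{lem:overlap}
If $A,A'\in\mc A_n$ are distinct, then $\diam(N_3(A)\cap N_3(A'))\le2n+8$.
\end{lemma}

\begin{proof}
Suppose not, and let $t$ and $s$ be as in Definition \ref{def:level}(2) for $A'$. There are $p,q\in A'\cap N_6(A)$ with $s(q)-s(p)>2n+1$. The coordinates of $tp$ and $t^{-1}q$ lie between $s(p)$ and $s(q)$. By \eqref{eq:between} and Lemma \ref{lem:convex}, both points lie in $N_{12}(A)$. Hence $tp$ and $q$ lie in $N_{12}(A)\cap N_{12}(tA)$. Since $d(tp,q)>n$, we get $tA=A$. But $t$ is loxodromic with axis $A'$, and the only pair of boundary points it preserves is its pair of fixed points. Thus $A=A'$, a contradiction.
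\end{proof}

\begin{defn}[The coned-off graph]
A geodesic segment $\gamma\subset Y$ is \emph{marked} if there are $n\ge1$ and $A\in\mc A_n$ with $\diam(\gamma\cap N_3(A))>400n$. Otherwise it is \emph{unmarked}. Let $T$ be the graph with vertex set $Y$ in which two distinct vertices are adjacent if they are joined by an unmarked geodesic. We denote its metric by $\hat d$.
\end{defn}

The group $G$ acts on $T$. Subsegments of unmarked geodesics are unmarked, and so are all geodesics of length at most $400$. In particular, $T$ is connected and $\hat d\le d+1$ on $Y$. The notation $[x,y]$ always refers to a geodesic of $Y$.

\subsection{The bottleneck property}

\begin{prop}\label{prop:visible}
Let $m\in[x,y]$ and let $\sigma$ be a continuous path in $Y$ from $x$ to $y$. Then $m$ is joined to some point of $\sigma$ by an unmarked geodesic.
\end{prop}

\begin{proof}
All Gromov products are based at $m$. For each $u\in Y$, write $|u|=d(m,u)$, fix a geodesic $[m,u]$, and let $u(t)$ be its point at distance $t$ from $m$.

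For $0\le t\le|u|$, let $\ell_n(u,t)$ be the supremum of the numbers $t-a$ such that
\[
u(a),u(b)\in N_3(A)\quad\text{for some }A\in\mc A_n\text{ and }0\le a\le b\le t\text{ with }b\ge t-10 .
\]
If there are no such numbers, put $\ell_n(u,t)=0$. Thus $\ell_n(u,t)$ measures how long $[m,u]$ has been following an axis of level $n$ at time $t$.

\begin{claim}\label{claim:transfer}
Let $(u|v)\ge t$ and $A\in\mc A_n$. Suppose that $v(a),v(b)\in N_3(A)$, where $a\le b$ and $b\ge t$. Then $u(\tau)\in N_3(A)$ whenever $a+9\le\tau\le t-9$. Consequently, $t-a\le\ell_n(u,t)+18$.
\end{claim}

\textit{Proof of Claim.} We may assume that $t-a\ge18$. By Lemma \ref{lem:convex}, $v(t)\in N_5(A)$. Since triangles are $1$--thin, $u(a)$ and $u(t)$ lie in $N_6(A)$. Now apply Lemma \ref{lem:convex} again. \hfill$\blacksquare$

\begin{claim}\label{claim:branch}
Let $(u|u')=t$ and $|u|,|u'|\ge t+30$. For every $n$, both of the numbers $\ell_n(u,t+30)$ and $\ell_n(u',t+30)$ are at most $\ell_n(u,t)+50$, and at least one of them is at most $2n+60$.
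\end{claim}

\textit{Proof of Claim.} The first statement follows from Claim \ref{claim:transfer} with $v=u$ and $v=u'$.

Suppose that both numbers exceed $2n+60$. Then there are $A,A'\in\mc A_n$, parameters $a,a'<t-2n-30$ and parameters $b,b'\ge t+20$ such that $u(a),u(b)\in N_3(A)$ and $u'(a'),u'(b')\in N_3(A')$. By Claim \ref{claim:transfer}, the points $u(t-2n-21)$ and $u(t-9)$ lie in $N_3(A)\cap N_3(A')$. Lemma \ref{lem:overlap} gives $A=A'$.

By Lemma \ref{lem:convex}, the three points $u(t-20)$, $u(t+20)$ and $u'(t+20)$ now lie in $N_5(A)$. Since $(u|u')=t$ and $d(u(t),u'(t))\le1$, their pairwise distances lie in $[40,41]$. Taking coordinates of nearby points of $A$, we obtain three real numbers whose pairwise distances lie in $[29,52]$. This is impossible, because one of these distances is the sum of the other two. \hfill$\blacksquare$

\medskip
Define $\beta>1$ by $\beta^{50}=3/2$, and put
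\[
\Psi(u,t)=\sum_{n\ge1}\beta^{\,\ell_n(u,t)-300n}.
\]
Note that $\sum_{n\ge1}\beta^{2n+60-300n}\le\sum_{n\ge1}(2/3)^{4n}<1/2$. In the situation of Claim \ref{claim:branch}, we therefore have
\begin{equation}\label{eq:potential}
\Psi(u,t+30)+\Psi(u',t+30)\le\tfrac32\Psi(u,t)+\tfrac12 .
\end{equation}

We construct subpaths $\sigma=\sigma_0\supset\sigma_1\supset\cdots$ such that the endpoints $u_j,u_j'$ of $\sigma_j$, suitably labelled, satisfy
\begin{equation}\label{eq:state}
(u_j|u_j')=30j,\qquad (u_j|w)\ge30j\ \text{ for all }w\in\sigma_j,\qquad \Psi(u_j,30j)\le1 .
\end{equation}
This holds for $j=0$, since $m\in[x,y]$ and $\ell_n(x,0)=0$.

Given $\sigma_j$, we stop if one of its endpoints is within $30j+30$ of $m$. Otherwise, by \eqref{eq:potential}, one of its endpoints $u_{j+1}$ satisfies $\Psi(u_{j+1},30j+30)\le1$. The continuous function $w\mapsto(u_{j+1}|w)$ exceeds $30j+30$ at $u_{j+1}$ and equals $30j$ at the other endpoint of $\sigma_j$. Let $\sigma_{j+1}$ run along $\sigma_j$ from $u_{j+1}$ to the first point where this function equals $30j+30$. Then \eqref{eq:state} holds for $j+1$.

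Since $\sigma$ is bounded, the process stops at some index $J$, with an endpoint $v$ of $\sigma_J$ satisfying $|v|\le30J+30$. We show that $[m,v]$ is unmarked. Let $A\in\mc A_n$ and suppose that $v(a),v(b)\in N_3(A)$, where $a\le b$. Choose $0\le j\le J$ with $b-30\le30j\le b$. As $v\in\sigma_j$, we have $(u_j|v)\ge30j$. Moreover, $\Psi(u_j,30j)\le1$ implies that $\ell_n(u_j,30j)\le300n$. Claim \ref{claim:transfer} gives
\[
b-a\le30+(30j-a)\le300n+48\le400n. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:near}
Every edge path of $T$ from $x$ to $y$ passes within $\hat d$--distance $2$ of every point $m\in[x,y]$. In particular, $\hat d(x,m)\le\hat d(x,y)+2$.
\end{cor}

\begin{proof}
Replace each edge by an unmarked geodesic, and apply Proposition \ref{prop:visible} to the resulting path in $Y$. Every point of that path is equal or adjacent to a vertex of the edge path.
\end{proof}

\begin{prop}\label{prop:quasitree}
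The graph $T$ is a quasi-tree, with constants independent of $G$ and $Y$.
\end{prop}

\begin{proof}
Let $\lambda$ be a geodesic of $T$ between vertices $x$ and $y$, and let $c$ be its midpoint. Choose points $x=m_0,\ldots,m_k=y$ along $[x,y]$ with $d(m_i,m_{i+1})\le1$. By Corollary \ref{cor:near}, there are vertices $x=m_0',\ldots,m_k'=y$ of $\lambda$ with $\hat d(m_i,m_i')\le2$. Consecutive ones are at most $5$ apart, so some $m_i'$ is within $3$ of $c$. By Corollary \ref{cor:near} again, every path from $x$ to $y$ passes within $2$ of $m_i$, and hence within $7$ of $c$. We conclude by Lemma \ref{lem:manning}.
\end{proof}

\section{The action on the quasi-tree}\label{sec:action}

Fix a basepoint $o\in Y$. We first show that coning off makes the action cobounded, even if the action on $Y$ is not.

\begin{lemma}\label{lem:cobounded}
Every vertex of $T$ is at distance at most $1$ from the orbit $Go$.
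\end{lemma}

\begin{proof}
Let $x\in Y$ and choose $y\in Go$ with $d(x,y)<d(x,Go)+1$. Suppose that $[x,y]$ is marked. Then it contains points $u,v\in N_3(A)$, in this order, with $A\in\mc A_n$ and $d(u,v)>400n$. Choose $p,q\in A$ within $3$ of $u,v$. Let $t$ be the element from Definition \ref{def:level}(2) or its inverse, whichever moves $q$ towards $p$. Then $d(p,tq)\le d(p,q)-18\le d(u,v)-12$, so
\[
d(x,ty)\le d(x,u)+3+d(p,tq)+3+d(v,y)\le d(x,y)-6 .
\]
This contradicts the choice of $y$. Hence $[x,y]$ is unmarked.
\end{proof}

\begin{prop}\label{prop:nua}
The action of $G$ on $T$ is non-uniformly acylindrical.
\end{prop}

\begin{proof}
Let $R\in\N$ and let $x,y\in Y$ satisfy $\hat d(x,y)\ge2R+12$. It suffices to show that the set $H$ of elements $h\in G$ with $\hat d(x,hx)\le R$ and $\hat d(y,hy)\le R$ is finite.

Choose points $x=m_0,\ldots,m_k=y$ in order along $[x,y]$ with $d(m_i,m_{i+1})\le1$. Let $i$ be the last index with $\hat d(x,m_i)\le R+4$, and let $j>i$ be the first index with $\hat d(y,m_j)\le R+4$. Then $\hat d(m_i,m_j)\ge4$, so the subsegment from $m_{i+1}$ to $m_{j-1}$ is marked. It therefore contains points $u,v\in N_3(A)$ with $A\in\mc A_n$ and $d(u,v)>400n$. By the choice of $i$ and $j$, both points have $\hat d$--distance at least $R+4$ from $x$ and from $y$.

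Let $h\in H$. By Corollary \ref{cor:near}, every point of $N_2([x,hx]\cup[y,hy])$ has $\hat d$--distance at most $R+3$ from $\{x,y\}$. Considering the quadrangle with vertices $x,y,hy,hx$, we see that $u,v\in N_2(h[x,y])$. Equivalently, $h^{-1}u$ and $h^{-1}v$ lie in $N_2([x,y])$.

The set $N_2([x,y])$ is a finite union of sets of $d$--diameter at most $5$. So $H$ splits into finitely many classes such that, for $h,h'$ in the same class, the element $f=h'h^{-1}$ satisfies $d(u,fu)\le5$ and $d(v,fv)\le5$. For such $f$ we have $u,v\in N_3(A)\cap N_8(fA)$, and hence $fA=A$ by Definition \ref{def:level}(1). By Lemma \ref{lem:wpd}, $\Stab(A)$ has a finite index subgroup generated by a loxodromic element. Thus only finitely many $f\in\Stab(A)$ satisfy $d(u,fu)\le5$, and every class is finite.
\end{proof}

\begin{prop}\label{prop:lox}
An element $g\in G$ is loxodromic on $T$ if and only if it is WPD on $Y$.
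\end{prop}

\begin{proof}
Let $g$ be WPD on $Y$, with axis $A\in\mc A_n$. By Lemma \ref{lem:projection}(2), the function $F_A$ changes by at most $400n+35$ along each edge of $T$. For $p\in A$, the quantity $|F_A(g^kp)-F_A(p)|$ grows linearly in $k$, and hence so does $\hat d(p,g^kp)$.

Conversely, let $g$ be loxodromic on $T$. By Proposition \ref{prop:nua}, it is WPD on $T$. Since $\hat d\le d+1$, it is also loxodromic and WPD on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=\{h\in G\mid\hat d(o,ho)\le3\}$. By Lemma \ref{lem:cobounded}, $S$ generates $G$, and its word length satisfies
\[
|h|_S-1\le\hat d(o,ho)\le3|h|_S .
\]
So the orbit map is an equivariant quasi-isometry from $\Cay(G,S)$ to $T$ with absolute constants. The theorem follows from Propositions \ref{prop:quasitree}, \ref{prop:nua} and \ref{prop:lox}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv} and Theorem \ref{thm:md}]
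Apply Theorem \ref{thm:main} to a universal WPD action. All generalized loxodromics are then loxodromic on $\Cay(G,S)$, and they are WPD by non-uniform acylindricity. This proves Corollary \ref{cor:equiv}. Under the hypotheses of Theorem \ref{thm:md}, a universal WPD action exists by \cite[Theorem 1]{Zbi}.
\end{proof}

\section{Existence of universal WPD actions}\label{sec:existence}

\subsection{The Hawaiian earring group}

We use the following standard description of $\HH$, see \cite{CC,Eda}. Elements of $\HH$ are represented by words in the letters $a_n^{\pm1}$, indexed by countable linear orders, in which each letter occurs finitely often. Multiplication is concatenation. Two words represent the same element if, for every $n$, deleting all letters of index greater than $n$ gives the same element of the free group $\mathbb F_n=\langle a_1,\ldots,a_n\rangle$. Moreover, $\HH=\mathbb F_n*\HH_{>n}$, where $\HH_{>n}$ consists of the words in the letters of index greater than $n$.

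View this free product as a graph of groups with one vertex group $\HH_{>n}$ and $n$ loops with trivial edge groups. An element with non-trivial image in $\mathbb F_n$ is loxodromic on the Bass--Serre tree.

On a simplicial tree with finite edge stabilizers, every loxodromic element is WPD. Indeed, an element that moves both endpoints of a sufficiently long segment by at most $R$ sends a middle edge to one of the finitely many edges of that segment. Thus every non-trivial element of $\HH$ is a generalized loxodromic.

To prove Theorem \ref{thm:earring}, we need to control an element in terms of its square.

\begin{lemma}\label{lem:squares}
Let a group $G$ act on a hyperbolic space $Y$, and let $A$ be the axis of a WPD element. There is a constant $C$ such that the following holds. If $x\in Y$ and $g\in G$ satisfies $g^2A\ne A$, then the numbers $f_i=F_A(g^ix)$ satisfy
\[
|f_1-f_0|\le|f_2-f_0|+|f_3-f_1|+C .
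\]
\end{lemma}

\begin{proof}
After changing the sign of the coordinate, we may assume that $f_0\le f_1$. Put $\Delta=|f_1-f_0|-|f_2-f_0|-|f_3-f_1|$, and assume that $\Delta>25$. The interval
\[
I=[\max(f_0,f_2)+10,\ \min(f_1,f_3)-10]
\]
has length at least $\Delta-20$.

Let $\gamma=[x,gx]$, and let $p\in A$ satisfy $s(p)\in I$. By Lemma \ref{lem:projection}(1), $p$ is within $5$ of each of $\gamma$, $g\gamma$ and $g^2\gamma$. Put $r_i=d(g^ix,p)$. Both $r_0+r_1$ and $r_1+r_2$ lie in $[d(x,gx),d(x,gx)+10]$, so $|r_0-r_2|\le10$. The points $p$ and $g^2p$ are within $5$ of $g^2\gamma$, and their distances from its endpoint $g^2x$ are $r_2$ and $r_0$. Hence $d(p,g^2p)\le30$.

It follows that $\diam(A\cap N_{30}(g^2A))\ge\Delta-25$. By Lemma \ref{lem:wpd}, we can take $C=B_A(30)+25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:earring}]
Suppose that $\HH$ acts on a hyperbolic space $Y$ and that infinitely many distinct letters $b_1,b_2,\ldots$ among the $a_n$ are WPD. Fix $o\in Y$, let $A_k$ be the axis of $b_k$, and write $F_k=F_{A_k}$. For $g\in\HH$, put
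\[
\|g\|_k=\sup_{h\in\HH}|F_k(hgo)-F_k(ho)| .
\]
This function is subadditive and invariant under inversion. By Lemma \ref{lem:projection}(2), $\|g\|_k\le d(o,go)+35$.

Choose $C_k$ at least as large as the constant of Lemma \ref{lem:squares} for $A_k$, and such that
\begin{equation}\label{eq:bounded}
\diam F_k(h\langle b_k\rangle o)\le C_k\qquad\text{whenever }hA_k\ne A_k .
\end{equation}
This is possible by Lemmas \ref{lem:projection}(2) and \ref{lem:wpd}, because geodesics between points of $h\langle b_k\rangle o$ stay within a distance of $hA_k$ that does not depend on $h$.

We define integers $N_k\ge1$ inductively. Given $N_1,\ldots,N_{k-1}$, put
\[
r_{k,1}=k+35,\qquad r_{k,j+1}=2\bigl(r_{k,j}+\|b_j^{N_j}\|_k\bigr)+C_k\quad(1\le j<k),\qquad R_k=r_{k,k}.
\]
Choose $N_k$ so large that
\begin{equation}\label{eq:large}
|F_k(b_k^{-N_k}o)-F_k(o)|>7R_k+8C_k .
\end{equation}

There are elements $w_1,w_2,\ldots\in\HH$ with
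\[
w_j=b_j^{N_j}\,w_{j+1}^2\qquad\text{for all }j .
\]
To obtain $w_j$, order the vertices of the infinite rooted binary tree lexicographically, and write $b_{j+i}^{N_{j+i}}$ at each vertex of depth $i\ge0$. The exponent sum of $b_l$ in $w_j$ is non-zero for every $l\ge j$, so no non-zero power of $w_j$ is conjugate into any $\langle b_k\rangle$. By Lemma \ref{lem:wpd}, no conjugate of a non-zero power of $w_j$ stabilizes $A_k$.

Fix $k\ge d(o,w_1o)$. Applying Lemma \ref{lem:squares} to the elements $hw_{j+1}h^{-1}$ and the points $ho$ gives
\[
\|w_{j+1}\|_k\le2\|w_{j+1}^2\|_k+C_k\le2\bigl(\|w_j\|_k+\|b_j^{N_j}\|_k\bigr)+C_k .
\]
By induction, $\|w_j\|_k\le r_{k,j}$ for $j\le k$. In particular, $\|w_k\|_k\le R_k$.

Let $g=w_{k+1}$, so that $g^2=b_k^{-N_k}w_k$. For $i\in\Z$, put $f_i=F_k(g^io)$ and $e_i=|f_{i+2}-f_i|$. Then $e_i$ differs from $|F_k(g^ib_k^{-N_k}o)-F_k(g^io)|$ by at most $R_k$. By \eqref{eq:large} and \eqref{eq:bounded},
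\[
e_0>6R_k+8C_k\qquad\text{and}\qquad e_i\le R_k+C_k\ \text{ for }i\ne0 .
\]
On the other hand, Lemma \ref{lem:squares} at the point $g^io$ gives $|f_{i+1}-f_i|\le e_i+e_{i+1}+C_k$. Using this for $i=1$ and $i=-2$, we get
\[
e_0\le|f_2-f_1|+e_{-1}+|f_{-1}-f_{-2}|+e_{-2}\le6(R_k+C_k)+2C_k ,
\]
a contradiction.
\end{proof}

\subsection{Countable groups and splittings over finite subgroups}

The following proof uses the usual refinement of one tree by another, as in \cite[Proposition 2.2]{GL}.

\begin{proof}[Proof of Theorem \ref{thm:splittings}]
We may assume that $\mc L$ is non-empty. List its elements as $g_1,g_2,\ldots$, allowing repetitions. For each $i$, choose a $G$--tree $U_i$ with finite edge stabilizers on which $g_i$ is loxodromic. After subdividing, we may assume that there are no edge inversions.

We define $G$--trees $T_i$ with finite edge stabilizers and no inversions, starting with a point $T_0$. The stabilizer of an edge $e$ of $T_{i-1}$ is finite, so it fixes a vertex $p_e$ of $U_i$, and we can choose these vertices equivariantly. To form $T_i$, take a copy $\{v\}\times U_i$ for each vertex $v$ of $T_{i-1}$. For each edge $e=vw$, join $(v,p_e)$ to $(w,p_e)$ by an edge.

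The tree $T_i$ has an equivariant $1$--Lipschitz map to $U_i$. So $g_i$ is loxodromic on $T_i$, and hence WPD. Collapsing the copies of $U_i$ gives an equivariant map $T_i\to T_{i-1}$. Choose vertices $o_i\in T_i$ compatible with these maps, and put $d_i(g,h)=d(go_i,ho_i)$.

Since $G$ is countable, there are $\lambda_i>0$ such that $\rho=\sum_i\lambda_id_i$ is finite on $G\times G$. The $k$-th partial sum is the orbit pseudo-metric of $T_k$ for a suitable choice of edge lengths. Hence $\rho$ is a left-invariant $0$--hyperbolic pseudo-metric, and so it is the orbit pseudo-metric of an action on an $\R$--tree \cite[Chapter 2]{Chi}. As $\rho\ge\lambda_id_i$, each $g_i$ is loxodromic and WPD on this $\R$--tree. Now apply Theorem \ref{thm:main}.

Finally, if $G$ is a countable subgroup of $\HH$, then restricting the Bass--Serre actions above shows that $\mc L=G\setminus\{1\}$. So the action we have constructed is universally WPD.
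\end{proof}

\end{document}
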